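\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\renewcommand{\L}{\mathfrak L}
\newcommand{\I}{\mathfrak I}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\zp}{\zeta_+}
\newcommand{\zm}{\zeta_-}
\newcommand{\thq}{\theta_q}
\newcommand{\one}{\mathbf 1}
\newcommand{\vv}{\mathbf v}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\const}{\operatorname{const}}
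\numberwithin{equation}{section}

\begin{document}

\title{The two-sided $q$-lattice and the theta correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the extended Gelfand--Tsetlin graph, built on a two-sided $q$-lattice, is the graph of the theta correspondence between unipotent representations of finite classical groups. We then choose an irreducible constituent of a long iterated theta lift according to its dimension. As the length grows, the intermediate representations converge in law to a coherent system of $q$--$zw$ measures, and the local statistics of the last one converge to the determinantal process with the elliptic tail kernel. Every admissible pair of parameters of this kernel occurs.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}

The $z$--measures and the $zw$--measures describe the decomposition of certain representations of the infinite symmetric and unitary groups. Gorin and Olshanski \cite{GO} found a $q$-analogue of the $zw$--measures, but only after replacing the lattice $\Z$ by the \emph{two-sided $q$-lattice}
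\[
\L:=\zm q^{\Z}\sqcup\zp q^{\Z},\qquad \zm<0<\zp,\quad 0<q<1,
\]
and the Gelfand--Tsetlin graph by an \emph{extended} graph, whose vertices are finite subsets of $\L$. Their reason was analytic: this is where the relevant $q$-difference operator is selfadjoint. Cuenca, Gorin and Olshanski \cite{CGO} computed the limit of the $q$--$zw$ measures near the origin. It is a stationary determinantal process $M^{\ga,\de}$, whose correlation kernel is called the \emph{elliptic tail kernel}. They left open what the two-sided lattice, and the measures on it, mean in representation theory.

This article gives an answer in terms of finite groups. When $1/q$ is the size of a finite field, the extended graph describes the theta (Howe) correspondence for the unitary, symplectic and orthogonal groups over that field:

\smallskip
\begin{center}
\begin{tabular}{l|l}
a finite configuration & a unipotent representation\\
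two interlacing configurations & a theta lift\\
the side of $0$ which gains a particle & the Witt tower\\
the number of positive particles & the Harish-Chandra series.
\end{tabular}
\end{center}
\smallskip

\noindent Our main theorem is that $q$--$zw$ measures and the processes $M^{\ga,\de}$ then govern a decomposition problem, in which irreducible representations are weighted by their ordinary dimensions. The problem involves only positive weights. The parameters $\ga,\de$, which may be complex, appear in the limit, as the solution of a pair of equations in theta functions.

The closest earlier works are the following. The theta correspondence for unipotent representations was determined by Aubert, Michel and Rouquier \cite{AMR} for unitary groups. They conjectured the rule for symplectic and orthogonal groups, and it was proved by Pan \cite{Pan} and by Ma, Qiu and Zou \cite{MQZ}. Our Theorem \ref{thm:A} is a translation of these rules, although we have not seen their link with \cite{GO} noticed before. Iterating theta lifts is a standard way to construct unipotent representations, see e.g.\ \cite{BMSZ}. Our limit theorem is a counterpart of the local limit theorems for the Plancherel and Schur--Weyl measures of symmetric groups \cite{BOO}, \cite{BO}. Two geometric progressions of opposite signs also occur in the spectral theory of the reflection equation algebra \cite{DM}. Limits of other orthogonal polynomial ensembles at fixed $q$ are studied in \cite{KP}, \cite{Ni}.

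\subsection{The measures $\PP_{L,G}$}

Let $r$ be an odd prime power. We consider two cases:
\begin{align*}
&\text{Case U (unitary groups $U_n(\mathbb F_r)$):} && q=r^{-2},\quad \zp=1,\quad \zm=-1/r;\\
&\text{Case C (groups $Sp_{2n}(\mathbb F_r)$ and $O^\pm_{2n}(\mathbb F_r)$):} && q=r^{-1},\quad \zp=1,\quad \zm=-1.
\end{align*}
In both cases we call $n$ the rank. Here we describe Case U; the parallel definitions for Case C are in Section \ref{sec:C}.

The unipotent representations $\pi_\la$ of $U_n$ are labeled by Young diagrams with $n$ boxes. Put $t:=-1/r$. If $\la$ has at most $N$ rows, we attach to it the configuration
\begin{equation}\label{eq:XU}
X_N(\pi_\la):=\{t^{\la_i+N-i}:1\le i\le N\}.
\end{equation}
It lies in the \emph{two-sided $q$-interval} $\I:=\{\zeta_\pm q^m:m\ge0\}\subset\L$.

A \emph{theta chain} of length $L$ is a sequence $\pi_0,\pi_1,\dots,\pi_L$ of unipotent representations of groups of arbitrary ranks $n_0=0,n_1,\dots,n_L$, such that each $\pi_{N-1}\otimes\pi_N$ occurs in the Weil representation of the corresponding dual pair. The chains that end in a given group $G$ index the irreducible constituents of the $L$-fold theta lift of the trivial representation to $G$. This lift is graded by $n_1+\dots+n_{L-1}$. We give an intermediate group acting on a space $\mathcal V$ the weight $(\#\mathcal V)^{-1/2}=r^{-n}$, and choose a constituent according to its dimension:
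\begin{equation}\label{eq:PLG}
\PP_{L,G}(\pi_1,\dots,\pi_L):=\const\cdot\, r^{-(n_1+\dots+n_{L-1})}\dim\pi_L,\qquad \pi_L\in\widehat G .
\end{equation}

\subsection{Summary of results}

\subsubsection{The graph}

\begin{theorem}[see Theorem \ref{thm:graph} below]\label{thm:A}
In both cases, $\pi_N\mapsto X_N(\pi_N)$ is a bijection between theta chains and paths in the extended Gelfand--Tsetlin graph of $\I$. It takes the weight $r^{-(n_1+\dots+n_{L-1})}$ to the weight of a path defined in \cite{GO}, up to a factor depending only on $L$.
\end{theorem}

For instance, in Case U it follows that the probability of $\pi_L=\pi_\la$ is proportional to
\[
|S_\la(1,t,\dots,t^{L-1})|\cdot\dim\pi_\la,
\]
where $S_\la$ is the Schur polynomial. Thus $\PP_{L,G}$ is an analogue of the Schur--Weyl measure.

\subsubsection{The limit theorem}
Put $\al:=q/\zp$ and $\be:=q/\zm$. Let $M_N^{\al,\be,\ga,\de}$ be the $N$-particle $q$--$zw$ measure, see \eqref{eq:MN}, and let $M^{\al,\be,\ga,\de}$ be its limit as $N\to\infty$. We let $L\to\infty$, and let the rank $n$ of $G$ grow as
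\begin{equation}\label{eq:regime}
n=\tbinom L2+2\xi L+o(L)\quad\text{(Case U)},\qquad n=\tfrac14L^2+\xi L+o(L)\quad\text{(Case C)},
\end{equation}
where $\xi\in\R$ is fixed. We may also prescribe the Harish-Chandra series of $\pi_L$, by fixing the number $N_+$ of positive points of $X_L(\pi_L)$.

\begin{theorem}[see Theorem \ref{thm:main} below]\label{thm:B}
Consider $\PP_{L,G}$ in the regime \eqref{eq:regime}, either unconditioned or conditioned on a value $N_+=\rho L+o(L)$, where $0<\rho<1$. There is an admissible pair $(\ga,\de)$ such that:
\begin{enumerate}
\item for each fixed $N$, the law of $X_N(\pi_N)$ converges to $M_N^{\al,\be,\ga,\de}$ in total variation;
\item the law of $X_L(\pi_L)$ converges weakly to $M^{\al,\be,\ga,\de}$;
\item if $k\to\infty$ and $L-k\to\infty$, the law of $q^{-k}X_L(\pi_L)$ converges weakly to the elliptic tail process $M^{\ga,\de}$.
\end{enumerate}
The map $(\xi,\rho)\mapsto\{\ga,\de\}$ is a bijection from $\R\times(0,1)$ onto the set of all unordered admissible pairs.
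\end{theorem}

So the principal and the complementary series both occur. In Case U the diagram of $\pi_L$ is close to a staircase (Remark \ref{rem:stair}). Part (2) describes its shortest rows, and part (3) describes its boundary at any point of the bulk. The bulk limit depends on the subleading coefficient $\xi$, with period $1$.

\subsubsection{What is left open}
We obtain every pair $(\ga,\de)$, but only the degenerate pair $(\al,\be)$ above, for which the weight is that of the big $q$-Jacobi polynomials (cf.\ \cite{Ol}). The $q$--$zw$ measures of unbounded support, on which \cite{CGO} concentrates, have the same tail processes, but we do not realize them by finite groups. Since $r$ is a prime power, the limit $q\to1$ also has no meaning in our model.

\subsection{Organization of the article}

Section \ref{sec:graph} recalls the graph and the measures. Theorem \ref{thm:A} is proved in Section \ref{sec:theta}, where we also show that $\PP_{L,G}$ comes from a conditioned ensemble with a Gaussian weight. Section \ref{sec:gauss} finds the limits of the unconditioned ensemble, and Section \ref{sec:llt} shows that the conditioning does not change them. These two sections are valid for arbitrary $q$ and $\zeta_\pm$. Theorem \ref{thm:B} is proved in Section \ref{sec:main}.

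\section{The extended Gelfand--Tsetlin graph and the $q$--$zw$ measures}\label{sec:graph}

Put $\tau:=\log(1/q)$ and $\sigma_\pm:=\log_q|\zeta_\pm|$. For $x=\zeta_\pm q^m$ we write
\[
m(x):=m,\qquad s(x):=\log_q|x|=m+\sigma_\pm .
\]
For a finite set $X\subset\L$, let $N_+(X)$ be the number of its positive points, let $X^{-1}:=\{1/x:x\in X\}$, and
\[
|X|:=\prod_{x\in X}|x|,\qquad V(X):=\prod_{x<x'}(x'-x),\qquad \Sigma(X):=\sum_{x\in X}s(x).
\]
As usual, $(z;q)_\infty=\prod_{i\ge0}(1-zq^i)$ and $\thq(z)=(z,q/z;q)_\infty$, and several arguments denote a product. We have $\thq(qz)=-z^{-1}\thq(z)$. The letters $c,C$ denote positive constants.

\subsection{The graph}
Let $\G_N$ be the set of $N$-point subsets of $\I$. For $X=(x_1<\dots<x_{N+1})$ and $Y=(y_1<\dots<y_N)$, write $Y\prec X$ if $x_i\le y_i\le x_{i+1}$ for all $i$, where $y_i=x_i$ is allowed only for negative points and $y_i=x_{i+1}$ only for positive points. These are the edges of the graph. Cutting the line at $0$ gives an equivalent condition.

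\smallskip
\noindent$(\ast)$ \emph{On each half of $\I$, read the points of $X$ and $Y$ in the order of increasing $m(x)$, with the point of $X$ first in case of a tie. Then the excess of $X$-points over $Y$-points is $0$ or $1$ at every moment.}
\smallskip

The weight of a path $X^{(1)}\prec\dots\prec X^{(L)}$ is $|X^{(1)}|\cdots|X^{(L-1)}|$. By \cite[\S2.2]{GO}, the total weight of the paths that end at $X\in\G_L$ is
\begin{equation}\label{eq:Dim}
\Dim X=\frac{V(X)}{(q;q)_1\cdots(q;q)_{L-1}}.
\end{equation}
Let $\Lambda^L_N(X,\cdot)$ be the law of the $N$th vertex of a path to $X$, chosen according to its weight. In particular, $\Lambda^{N+1}_N(X,Y)=\const\cdot|Y|V(Y)/V(X)$ for $Y\prec X$. By \cite[\S2.3]{GO}, for every partition $\nu$ with at most $N$ rows,
\begin{equation}\label{eq:moments}
\sum_{Y\in\G_N}\Lambda^L_N(X,Y)\frac{S_\nu(Y)}{S_\nu(1,q,\dots,q^{N-1})}=\frac{S_\nu(X)}{S_\nu(1,q,\dots,q^{L-1})}.
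\end{equation}

\subsection{The measures}
A pair $(\ga,\de)$ is \emph{admissible} if $\ga+\de\in\R$, $\ga\de>0$, and $(1-\ga x)(1-\de x)>0$ for all $x\in\L$. This is equivalent to \cite[Definition 2.1]{CGO}. With $\al=q/\zp$ and $\be=q/\zm$, put
\[
\varpi(x):=(\al x,\be x;q)_\infty,\qquad w_N(x):=\frac{\varpi(x)}{(\ga q^{1-N}x,\de q^{1-N}x;q)_\infty}.
\]
The function $\varpi$ is positive on $\I$, vanishes on $\L\setminus\I$, and equals $1+O(x)$ near $0$. The $N$-particle $q$--$zw$ measure is the probability measure
\begin{equation}\label{eq:MN}
M_N(X)=M_N^{\al,\be,\ga,\de}(X):=\const\cdot\, V(X)^2\prod_{x\in X}|x|\,w_N(x),\qquad X\in\G_N.
\end{equation}
The next statement is the coherency theorem of \cite[\S4]{GO}. We include a proof for our values of $\al,\be$; like the original one, it rests on a shift relation.

\begin{proposition}\label{prop:coh}
$M_{N+1}\Lambda^{N+1}_N=M_N$.
\end{proposition}

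\begin{proof}
We must show that $\sum_{X\succ Y}V(X)\prod_{x\in X}|x|w_{N+1}(x)$ is proportional to $V(Y)\prod_{y\in Y}w_N(y)$. For $1\le j\le N$ put $\Psi_j(x):=x^{j-1}w_N(x)$. Then $\Psi_j(x/q)-\Psi_j(x)=x\,w_{N+1}(x)p_j(x)$, where
\[
p_j(x):=x^{j-2}\bigl[q^{1-j}(1-\al x/q)(1-\be x/q)-(1-\ga q^{-N}x)(1-\de q^{-N}x)\bigr].
\]
This is a polynomial of degree exactly $j$, because $\al\be<0<\ga\de$. Put $p_0:=1$.

Let $D(y)$ be $\{x\in\I:x\le y\}$ for $y<0$, and $\{x\in\I:x<y\}$ for $y>0$. The function $\Psi_j$ is continuous at $0$ and vanishes at $\zeta_\pm/q$. Hence, by telescoping,
\[
\sum_{x\in D(y)}|x|w_{N+1}(x)p_j(x)=\Psi_j(y),\qquad \sum_{x\in\I}|x|w_{N+1}(x)p_j(x)=0\qquad(j\ge1).
\]
The relation $X\succ Y$ says that $X$ has one point in each of the sets $D(y_1)$, $D(y_2)\setminus D(y_1)$, \dots, $\I\setminus D(y_N)$. Write $V(X)=\const\cdot\det[p_j(x_k)]$, sum over each $x_k$, and add to each column all the previous ones. The last column then has a single nonzero entry, which does not depend on $Y$. The result is $\const\cdot\det[\Psi_j(y_k)]$, as required.
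\end{proof}

The \emph{elliptic tail kernel} on $\L\times\L$ is
\begin{equation}\label{eq:ell}
K^{\ga,\de}(x,y):=C(\ga,\de)\sqrt{\frac{|xy|}{\thq(\ga x,\de x,\ga y,\de y)}}\;\frac{\thq(\de x,\ga y)-\thq(\ga x,\de y)}{x-y},
\end{equation}
with an explicit constant $C(\ga,\de)$ and with limiting values taken when $x=y$ or $\ga=\de$. We use the following facts from \cite[Proposition 3.2, Theorem 6.1 and its proof]{CGO}: $K^{\ga,\de}$ is an orthogonal projection in $\ell^2(\L)$, and
\begin{equation}\label{eq:trace}
K^{\ga,\de}(\zp q^m,\zp q^m)+K^{\ga,\de}(\zm q^m,\zm q^m)=1\qquad(m\in\Z).
\end{equation}
The determinantal measure with this kernel is $M^{\ga,\de}$.

\section{Theta chains}\label{sec:theta}

\subsection{Unitary groups}
We label the representations so that $\pi_{(n)}$ is trivial. We normalize the Weil representation of $U_n\times U_{n'}$ as in \cite{Ge}, so that its character is $(-1)^{nn'}(-r)^{\dim\ker(g\otimes g'-1)}$. By \cite{AMR}, the multiplicity of $\pi_\la\otimes\pi_\nu$ in it is $1$ if
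\begin{equation}\label{eq:AMR}
\min(\la_i,\nu_i)-\max(\la_{i+1},\nu_{i+1})\in\{0,2,4,\dots\}\qquad\text{for all }i\ge1,
\end{equation}
and is $0$ otherwise. In the terminology of \cite{LW}, where the rule is stated in terms of partitions, \eqref{eq:AMR} says that the transposed diagrams are $2$-transverse.

The Harish-Chandra series of $\pi_\la$ is given by the $2$-core of $\la$. For fixed $N$, this is the same datum as the number of even exponents in \eqref{eq:XU}, that is, as $N_+$.

\subsection{Symplectic and orthogonal groups}\label{sec:C}
A \emph{symbol} is an ordered pair $(A,B)$ of finite subsets of $\Z_{\ge0}$, up to the shift $(A,B)\sim(\{0\}\cup(A+1),\{0\}\cup(B+1))$. Its \emph{defect} is $\#A-\#B$. If $\#A+\#B=N$, its \emph{rank} is the sum of all entries minus $\lfloor(N-1)^2/4\rfloor$. A symbol is determined by its defect and the pair of partitions $(\la,\mu)$ defined by $A=\{\la_i+\#A-i\}$ and $B=\{\mu_i+\#B-i\}$.

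The unipotent representations of $Sp_{2n}$, $O^+_{2n}$ and $O^-_{2n}$ are labeled by the symbols of rank $n$ whose defect is $1$, $0$ and $2$ modulo $4$, respectively \cite{Lu}. The defect gives the Harish-Chandra series. For orthogonal groups, exchanging $A$ and $B$ amounts to tensoring with $\det$. We label the representations of orthogonal groups by the symbols of \cite{Pan} with the two rows exchanged.

Call two symbols \emph{adjacent} if their defects differ by $1$ and both $\la/\la'$ and $\mu'/\mu$ are horizontal strips, where $(\la,\mu)$ belongs to the larger defect and $(\la',\mu')$ to the smaller one. By \cite{Pan}, \cite{MQZ}, the product of a unipotent representation of $Sp_{2n}$ and one of $O^\pm_{2n'}$ has multiplicity $1$ in the Weil representation if their symbols are adjacent, and multiplicity $0$ otherwise.

We use the Weil representation together with its twist by $\det$. A \emph{signed} representation of a symplectic group is a pair $(\pi,\epsilon)$ with $\epsilon\in\{0,1\}$. Its symbol is that of $\pi$, with the rows exchanged if $\epsilon=1$. Thus signed unipotent representations are labeled by all symbols of odd defect. We say that $(\pi,\epsilon)$ \emph{corresponds} to $\pi'$ if $\pi\otimes(\pi'\otimes\det^\epsilon)$ occurs in the Weil representation. Adjacency is preserved when the rows of both symbols are exchanged, so this again means that the symbols are adjacent.

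A \emph{theta chain} in Case C starts from the trivial group $O_0$, alternates between signed unipotent representations of symplectic groups and unipotent representations of orthogonal groups, and has consecutive terms corresponding to each other. The measure $\PP_{L,G}$ is defined by \eqref{eq:PLG}. If the symbol of $\pi$ has a representative $(A,B)$ with $N$ entries, we put
\[
X_N(\pi):=\{q^a:a\in A\}\cup\{-q^b:b\in B\}.
\]

\subsection{The identification of the graphs}

\begin{theorem}\label{thm:graph}
In both cases, $X_N(\pi_N)$ is defined for every term of a theta chain, and
\[
(\pi_1,\dots,\pi_L)\mapsto(X_1(\pi_1),\dots,X_L(\pi_L))
\]
is a bijection from theta chains onto paths $X^{(1)}\prec\dots\prec X^{(L)}$. Moreover, $|X_N(\pi_N)|=c_Nr^{-n_N}$, where $c_N$ depends only on $N$.
\end{theorem}

\begin{proof}
The rank of the representation attached to $X\in\G_N$ is
\begin{equation}\label{eq:rank}
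2\Sigma(X)-\tbinom N2\quad\text{(Case U)},\qquad \Sigma(X)-\lfloor(N-1)^2/4\rfloor\quad\text{(Case C)}.
\end{equation}
As $|X|=q^{\Sigma(X)}$, this gives the last claim. Every element of $\G_N$ equals $X_N(\pi)$ for exactly one $\pi$. So it remains to show that the theta lifts of the representation attached to $Y\in\G_N$ are exactly the representations attached to the configurations $X\succ Y$.

\emph{Case U.} Let $Y=X_N(\pi_\nu)$. Condition \eqref{eq:AMR} for all $i>N$ says just that $\la$ has at most $N+1$ rows. Assume this, let $X=X_{N+1}(\pi_\la)$, and put
\[
k_i:=\la_i+N+1-i,\qquad l_i:=\nu_i+N+1-i\qquad(1\le i\le N+1).
\]
Then $X=\{t^{k_i}\}$, $Y=\{t^{l_i-1}:i\le N\}$ and $l_{N+1}=0$. The rest of \eqref{eq:AMR} reads
\begin{equation}\label{eq:odd}
\min(k_i,l_i)-\max(k_{i+1},l_{i+1})\ \text{ is positive and odd for }1\le i\le N.
\end{equation}
Define $(c_{-1},d_{-1}):=(1,0)$ and, for $h\ge0$,
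\[
c_h:=d_{h-1}+\one(h\in\{k_i\}),\qquad d_h:=c_{h-1}-\one(h\in\{l_i\}).
\]
Note that $d_0=0$. On the half of $\I$ that contains $t^h$, the excess in $(\ast)$ equals $c_h$ after the possible $X$-point at $t^h$ is read, and $d_{h+1}$ after the possible $Y$-point there is read. So $Y\prec X$ if and only if all $c_h,d_h$ lie in $\{0,1\}$.

Follow the state $(c,d)$ as $h$ grows, under this constraint. When $h$ is neither a $k_i$ nor an $l_i$, the two coordinates are exchanged. In the state $(0,1)$, nothing else is allowed. From the state $(1,0)$ there are three further moves:
\begin{itemize}
\item a $k$ and an $l$ together lead to $(1,0)$;
\item a $k$ alone leads to $(1,1)$, which can be left only by an $l$ alone, leading to $(1,0)$;
\item an $l$ alone leads to $(0,0)$, which can be left only by a $k$ alone, leading to $(1,0)$.
\end{itemize}
Hence the constraint holds if and only if the numbers come in consecutive pairs $\{k_i,l_i\}$, and each pair begins an odd number of steps after the previous one ends. This is \eqref{eq:odd}.

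\emph{Case C.} By symmetry, assume that the lift has the larger defect. Let $Y$ have $p$ positive points, $p'$ negative points and partitions $(\la',\mu')$. If $\la/\la'$ and $\mu'/\mu$ are horizontal strips, then $\la$ has at most $p+1$ rows and $\mu$ has at most $p'$ rows. So the lift is attached to some $X\in\G_{N+1}$ with $p+1$ positive points. For any such $X$, condition $(\ast)$ on the two halves reads
\[
\la_{i+1}+p-i\le\la'_i+p-i<\la_i+p+1-i,\qquad \mu'_{i+1}+p'-i-1<\mu_i+p'-i\le\mu'_i+p'-i .
\]
These inequalities say exactly that $\la/\la'$ and $\mu'/\mu$ are horizontal strips.
\end{proof}

\begin{remark}
The new particle of $X\succ Y$ appears on one of the two sides of $0$. In Case U this choice determines the parity of the rank, and for a lift to an orthogonal group it determines the type $O^\pm$. These are the two Witt towers. For a lift to a symplectic group it is the choice between $\pi'$ and $\pi'\otimes\det$. The configurations $\{\zeta_\pm q^m:0\le m<N\}$, which fill one side and leave the other empty, are the cuspidal unipotent representations.
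\end{remark}

\subsection{Dimensions}

\begin{proposition}\label{prop:dim}
Under $\PP_{L,G}$, the law of $X=X_L(\pi_L)$ is proportional to
\begin{equation}\label{eq:lawX}
V(X^{-1})^2\prod_{x\in X}\varpi(x)\,q^{s(x)^2}
\end{equation}
on the set of configurations attached to representations of $G$. Given $X$, the law of $X_N(\pi_N)$ is $\Lambda^L_N(X,\cdot)$.
\end{proposition}

\begin{proof}
The second claim follows from Theorem \ref{thm:graph}. The same theorem and \eqref{eq:Dim} show that the law of $X$ is proportional to $V(X)\dim\pi_L$. The degree formulas for unipotent characters (\cite{Lu}, \cite[\S13.8]{Ca}) can be written in both cases as
\[
\dim\pi_L=c(L,G)\,V(X^{-1})\prod_{x\in X}\ \prod_{h=1}^{k(x)}\frac1{|z^h-1|},
\]
where $z=-r$, $k(x)=2s(x)$ in Case U, and $z=r^2$, $k(x)=s(x)$ in Case C. In both cases $\varpi(x)=(z^{-k(x)-1};z^{-1})_\infty$ and $|z|^{-k(x)^2/2}=q^{s(x)^2}$. So the inner product equals $\const\cdot\,\varpi(x)q^{s(x)^2}|z|^{-k(x)/2}$. Finally, $V(X)=V(X^{-1})|X|^{L-1}$, and $G$ determines $|X|$ and $\sum k(x)$ by \eqref{eq:rank}.
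\end{proof}

\section{Gaussian ensembles on the two-sided $q$-lattice}\label{sec:gauss}

For $(a,b)\in\R^2$ define a weight on $\L$ and a probability measure on $\G_L$ by
\[
g(x)=g_{a,b}(x):=q^{(s(x)-a)^2}e^{b\one(x>0)},\qquad P_L^{a,b}(X):=\const\cdot\,V(X^{-1})^2\prod_{x\in X}\varpi(x)g(x).
\]
This measure differs from \eqref{eq:lawX} by the factor $\const\cdot\exp(2\tau a\Sigma(X)+bN_+(X))$.

\subsection{The parameters}

\begin{lemma}\label{lem:param}
The condition
\begin{equation}\label{eq:param}
g_{a,b}(x)=\const\cdot\frac{|x|}{\thq(\ga x,\de x)}\qquad(x\in\L)
\end{equation}
defines a bijection between the points $(a,b)\in\R^2$ and the unordered admissible pairs $\{\ga,\de\}$.
\end{lemma}

\begin{proof}
Under $x\mapsto qx$ the two sides are multiplied by $q^{1-2a}x^2$ and $q\ga\de x^2$. So \eqref{eq:param} is equivalent to
\[
\ga\de=q^{-2a},\qquad \frac{\thq(\ga\zm,\de\zm)}{\thq(\ga\zp,\de\zp)}=\frac{|\zm|\,g_{a,b}(\zp)}{\zp\,g_{a,b}(\zm)} .
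\]
An admissible pair therefore determines $(a,b)$. Conversely, fix $\ga\de>0$ and put $u:=\ga+\de$. Admissibility means that $1-ux+\ga\de x^2>0$ on $\L$, which confines $u$ to a bounded open interval. Up to factors independent of $u$, the quantity $\thq(\ga\zeta_\pm,\de\zeta_\pm)$ is the product of these trinomials over $x\in\zeta_\pm q^\Z$. They decrease in $u$ for $x>0$ and increase for $x<0$. At the right end of the interval a trinomial with $x>0$ vanishes, and at the left end one with $x<0$ does. So the ratio on the left of the second equation increases strictly from $0$ to $\infty$.
\end{proof}

From now on $(a,b)$ and $(\ga,\de)$ are related by \eqref{eq:param}.

\subsection{The range of the elliptic tail kernel}
For $j\in\Z$ put
\[
e_j(x):=q^{aj+j^2/2}x^{-j}\sqrt{g(x)}=(\sgn x)^j\,q^{(s(x)-a-j)^2/2}\,e^{b\one(x>0)/2}.
\]
These functions satisfy $e_j(qx)=\sgn(x)e_{j-1}(x)$ and, locally uniformly in $(a,b)$,
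\begin{equation}\label{eq:gaussbound}
|e_j(x)|\le Cq^{(m(x)-j)^2/4}.
\end{equation}
Let $H\subset\ell^2(\L)$ be their closed span, and let $\Pi$ be the orthogonal projection onto $H$.

Identify $\ell^2(\L)$ with $L^2(\T;\C^2)$ by $v\mapsto\bigl(\sum_mv(\zp q^m)z^m,\ \sum_mv(\zm q^m)(-z)^m\bigr)$. Then $e_j$ becomes $z^j\mathbf A(z)$, where $\mathbf A(z):=(e^{b/2}A_+(z),A_-(-z))$ and, by Jacobi's triple product,
\begin{equation}\label{eq:A}
A_\pm(z):=\sum_{m\in\Z}q^{(m+\sigma_\pm-a)^2/2}z^m=q^{(\sigma_\pm-a)^2/2}(q;q)_\infty\,\thq(-q^{1/2+\sigma_\pm-a}z).
\end{equation}
All zeros of $A_\pm$ lie on the negative real axis. Hence
\[
\Delta(z):=\|\mathbf A(z)\|^2=e^b|A_+(z)|^2+|A_-(-z)|^2>0\qquad(z\in\T).
\]
The Gram matrix of the $e_j$ is the Toeplitz matrix with symbol $\Delta$. The operator $\Pi$ acts as multiplication by the rank one projection onto $\C\mathbf A(z)$. In particular, $\Pi$ satisfies \eqref{eq:trace}.

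\begin{proposition}\label{prop:ell}
$\Pi=K^{\ga,\de}$.
\end{proposition}

\begin{proof}
By continuity we may assume $\ga\ne\de$. Fix $y\in\L$. By \eqref{eq:ell} and \eqref{eq:param}, we have $K^{\ga,\de}(x,y)=\const\cdot\sqrt{g(x)}\,\psi(x)$, where
\[
\psi(x):=\frac{\thq(\de x,\ga y)-\thq(\ga x,\de y)}{x-y}=\sum_{j\in\Z}\psi_jx^{-j}
\]
is holomorphic in $\C\setminus\{0\}$. Admissibility gives $|\ga|=q^{-a+\varepsilon}$ and $|\de|=q^{-a-\varepsilon}$ with $|\varepsilon|<1/2$. The series for $\thq$ shows that $|\thq(z)|\le Cq^{-(R-1/2)^2/2}$ when $|z|=q^R$. On the circle $|x|=q^{j+a}$, for large $|j|$, we have $|x-y|\ge c\max(1,q^j)$, and therefore
\[
|\psi(x)|\le Cq^{-j^2/2}q^{(1/2-|\varepsilon|)|j|}.
\]
By Cauchy's inequality, $|\psi_j|\le Cq^{aj+j^2/2}q^{(1/2-|\varepsilon|)|j|}$. So $\sqrt g\,\psi$ is a combination of the $e_j$ with summable coefficients, and lies in $H$.

Thus the range of the projection $K^{\ga,\de}$ is contained in $H$, and $\Pi-K^{\ga,\de}\ge0$. Both operators satisfy \eqref{eq:trace}. So their difference has zero diagonal, and vanishes.
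\end{proof}

\subsection{Limits at the edge and in the bulk}
Put $f_j:=\sqrt\varpi\,e_j$ for $j\ge0$. Then $P_L^{a,b}(X)$ is proportional to $\det[f_j(x)]^2_{0\le j<L,\,x\in X}$. Hence $P^{a,b}_L$ is determinantal, and its kernel is the projection $K_L$ onto the span of $f_0,\dots,f_{L-1}$. Let $K_\infty$ be the projection onto the closed span of all $f_j$. Let $\mathcal G$ be the Gram matrix of all $f_j$, and $\mathcal G_L$ its $L\times L$ corner.

\begin{lemma}\label{lem:riesz}
The matrix $\mathcal G$ differs from the Toeplitz matrix $[\langle e_i,e_j\rangle]_{i,j\ge0}$ by a trace class operator, and $c\le\mathcal G\le C$ locally uniformly in $(a,b)$.
\end{lemma}

\begin{proof}
The absolute values of the entries of the difference add up to at most
\[
\sum_{x\in\L}|1-\varpi(x)|\Bigl(\sum_{j\ge0}|e_j(x)|\Bigr)^2,
\]
which is finite by \eqref{eq:gaussbound}. This proves the first claim. Since $\Delta>0$, the essential spectrum of $\mathcal G$ does not contain $0$. Also $\mathcal G$ is norm continuous in $(a,b)$. So it remains to show that $\mathcal G$ is injective.

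Suppose that $\sum u_jf_j=0$ with $u\in\ell^2$. Then the entire function $\varphi(y):=\sum_{j\ge0}u_jq^{aj+j^2/2}y^j$ vanishes on the two geometric progressions $1/x$, $x\in\I$. On the circle $|y|=q^{-R}$ we have $\log|\varphi|\le\tau R^2/2+O(R)$. If $\varphi\ne0$, Jensen's formula shows that the mean of $\log|\varphi|$ on that circle is at least $\tau R^2-O(R)$. Hence $\varphi=0$ and $u=0$.
\end{proof}

We use a standard criterion for the convergence of projections. Let $H_L$ and $H'$ be closed subspaces of a Hilbert space. Assume that

(a) every vector of a total subset of $H'$ is a norm limit of vectors $v_L\in H_L$;

(b) every weak limit point of a bounded sequence $v_L\in H_L$ lies in $H'$.

\noindent Then the projections $Q_L$ onto $H_L$ converge strongly to the projection onto $H'$. Indeed, (a) gives $Q_Lv\to v$ for $v\in H'$, and (b) gives $\|Q_Lv\|^2=\langle Q_Lv,v\rangle\to0$ for $v\perp H'$.

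\begin{proposition}\label{prop:limits}
Let $K_L$ be taken with parameters $(a_L,b_L)\to(a,b)$, and let $x,y\in\L$. Then $K_L(x,y)\to K_\infty(x,y)$. If $k\to\infty$ and $L-k\to\infty$, then
\[
(\sgn x\,\sgn y)^kK_L(q^kx,q^ky)\to K^{\ga,\de}(x,y).
\]
\end{proposition}

\begin{proof}
In the second claim, the left-hand side is the kernel of the projection onto the span of the functions
\[
(\sgn x)^kf_{k+j}(q^kx)=\sqrt{\varpi(q^kx)}\,e_j(x),\qquad -k\le j<L-k,
\]
taken with parameters $(a_L,b_L)$. For fixed $j$ they converge in norm to $e_j$, which gives (a) with $H'=H$. By Lemma \ref{lem:riesz}, a bounded sequence of their linear combinations has coefficients bounded in $\ell^2$. Along a subsequence the coefficients converge coordinatewise to some $u\in\ell^2(\Z)$. By \eqref{eq:gaussbound}, the combinations then converge pointwise to $\sum u_je_j\in H$. This gives (b), and Proposition \ref{prop:ell} completes the proof. The first claim is proved in the same way, without the shift.
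\end{proof}

\begin{proposition}\label{prop:zw}
As $L\to\infty$, the measures $M_L^{\al,\be,\ga,\de}$ converge weakly to the determinantal measure with kernel $K_\infty$. Thus $M^{\al,\be,\ga,\de}$ exists and has this kernel.
\end{proposition}

\begin{proof}
Put $\kappa(y):=(1-\frac1{\ga y})(1-\frac1{\de y})$ and $h_L(x):=\prod_{k\ge L}\kappa(q^{-k}x)$. The quasi-periodicity of $\thq$ and \eqref{eq:param} give
\begin{equation}\label{eq:hL}
|x|\,w_L(x)=\const\cdot\,x^{2-2L}\varpi(x)g(x)h_L(x).
\end{equation}
Hence $M_L$ is determinantal, and its kernel is the projection onto the span of $\sqrt{h_L}f_j$, $0\le j<L$.

The function $\kappa$ is positive on $\L$, tends to infinity at $0$, and equals $1+O(1/y)$ at infinity. So $c:=\prod_{y\in\L}\min(1,\kappa(y))$ is positive, and
\[
c\le h_L\le c^{-1}h_{j+1}\qquad(L>j).
\]
Also $h_L\to1$ pointwise, and $\sqrt{h_{j+1}}f_j\in\ell^2$ by \eqref{eq:hL}. By dominated convergence, $\sqrt{h_L}f_j\to f_j$ in norm. This gives (a), with $H'$ the range of $K_\infty$. If $v_L\in H'$ and $\sqrt{h_L}v_L$ is bounded, then $v_L$ is bounded, and the two sequences have the same pointwise limits. This gives (b).
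\end{proof}

\section{A local limit theorem}\label{sec:llt}

Put $\vv(x):=(m(x),\one(x>0))$ and $W(X):=\sum_{x\in X}\vv(x)\in\Z^2$. On $\G_L$, the vectors $W$ and $(\Sigma,N_+)$ are related by an affine map whose linear part is invertible and independent of $L$.

\subsection{Conditioning on $W$}

\begin{proposition}\label{prop:llt}
Let $(a_L,b_L)\to(a,b)$, and let $P$ and $\E$ refer to $P_L^{a_L,b_L}$. For large $L$, the eigenvalues of $\Gamma_L:=L^{-1}\operatorname{Cov}(W)$ lie in $[c,C]$. Let $B_L\subset\I$ be sets of bounded cardinality, and let $u_L\in\Z^2$ satisfy $u_L-\E W=O(1)$. Then
\[
L\cdot P(B_L\subset X,\ W=u_L)=\frac{P(B_L\subset X)}{2\pi\sqrt{\det\Gamma_L}}+o(1).
\]
\end{proposition}

\begin{proof}
Put $\chi(\phi):=\E\,e^{i\phi\cdot W}$ and $\chi_B(\phi):=\E\bigl[\one(B_L\subset X)e^{i\phi\cdot W}\bigr]$.

\smallskip
\emph{\textbf{Step 1.} Small complex $\phi$.} Let $F^\phi$ be the $\I\times L$ matrix with entries
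\[
f_j(x)\exp\bigl(\tfrac i2(\phi\cdot\vv(x)-\phi_1j)\bigr),
\]
and put $\mathcal G^\phi:=(F^\phi)^{\mathsf T}F^\phi$. By \eqref{eq:gaussbound} and Schur's test, $F^\phi$ is analytic and bounded in norm for $|\phi|\le1$, uniformly in $L$. By Lemma \ref{lem:riesz}, there is an $\varepsilon>0$ such that $\|\mathcal G_L^{-1}(\mathcal G^\phi-\mathcal G_L)\|\le1/2$ for $|\phi|\le\varepsilon$ and all $L$. The Cauchy--Binet formula, and the usual formula for the correlation functions of a biorthogonal ensemble, give
\[
\chi(\phi)=e^{i\phi_1\binom L2}\frac{\det\mathcal G^\phi}{\det\mathcal G_L},\qquad
\frac{\chi_B(\phi)}{\chi(\phi)}=\det\bigl[F^\phi(\mathcal G^\phi)^{-1}(F^\phi)^{\mathsf T}\bigr]_{B_L\times B_L}.
\]
So in the ball $|\phi|\le\varepsilon$, the function $\log\chi(\phi)-i\phi_1\binom L2$ is analytic and $O(L)$, while $\chi_B/\chi$ is analytic and $O(1)$. By Cauchy's inequalities, $\|\Gamma_L\|\le C$ and, for $|\phi|\le\varepsilon/2$,
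\begin{equation}\label{eq:local}
\chi_B(\phi)=\exp\Bigl(i\phi\cdot\E W-\tfrac L2\,\phi\cdot\Gamma_L\phi+O(L|\phi|^3)\Bigr)\bigl(P(B_L\subset X)+O(|\phi|)\bigr).
\end{equation}

\emph{\textbf{Step 2.} The differences $\vv(x)-\vv(y)$ with $\Pi(x,y)\ne0$ generate $\Z^2$.} Otherwise there is a $\phi\in\R^2\setminus2\pi\Z^2$ such that multiplication by $e^{i\phi\cdot\vv}$ commutes with $\Pi$. Then $e^{i\phi\cdot\vv}e_0\in H$. After the Fourier transform, this says that the meromorphic function $\mathcal R(z):=A_+(z)/A_-(-z)$ satisfies $e^{i\phi_2}\mathcal R(e^{i\phi_1}z)=\mathcal R(z)$. But $\mathcal R$ has zeros, and all of them lie on the negative axis. Hence $\phi_1\in2\pi\Z$, and then $\phi_2\in2\pi\Z$, a contradiction.

\smallskip
\emph{\textbf{Step 3.} Real $\phi$.} Let $U$ be a function on $\I$ with $|U|\le1$. Then $\E\prod_{x\in X}U(x)$ is the determinant of the operator $K_LUK_L$ on the range of $K_L$. The inequality $\det Z^*Z\le\exp\operatorname{tr}(Z^*Z-1)$ yields
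\[
\Bigl|\E\prod_{x\in X}U(x)\Bigr|^2\le\exp\Bigl(-\sum_{x,y}K_L(x,y)^2\bigl(1-\operatorname{Re}U(x)\overline{U(y)}\bigr)\Bigr).
\]
Take $U=e^{i\phi\cdot\vv}\one_{\I\setminus B'}$ with $B'\subset B_L$. Then
\[
1-\operatorname{Re}U(x)\overline{U(y)}\ge\tfrac12\bigl(1-\cos(\phi\cdot(\vv(x)-\vv(y)))\bigr).
\]
By Step 2, we can choose finitely many pairs $(x,y)$ with $\Pi(x,y)\ne0$ whose differences are distinct and generate $\Z^2$. For these pairs, the sum of the right-hand sides is at least $c|\phi|^2$ on $[-\pi,\pi]^2$. The translates $(q^kx,q^ky)$ have the same differences. By Proposition \ref{prop:limits}, they satisfy $K_L(q^kx,q^ky)^2\ge c$ for all $k\in[L/3,2L/3]$ when $L$ is large. Inclusion--exclusion over $B'$ now gives
\begin{equation}\label{eq:decay}
|\chi_B(\phi)|\le2^{\#B_L}e^{-cL|\phi|^2},\qquad\phi\in[-\pi,\pi]^2.
\end{equation}
For $B_L=\varnothing$ and $\phi\to0$, this implies $\Gamma_L\ge c$.

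\smallskip
\emph{\textbf{Step 4.}} The probability in question equals $(2\pi)^{-2}\int_{[-\pi,\pi]^2}\chi_B(\phi)e^{-i\phi\cdot u_L}d\phi$. Substitute $\phi=\phi'/\sqrt L$. By \eqref{eq:local}, for each fixed $\phi'$ the integrand is $P(B_L\subset X)e^{-\phi'\cdot\Gamma_L\phi'/2}+o(1)$. By \eqref{eq:decay}, dominated convergence applies.
\end{proof}

\subsection{Matching the mean}
Define
\begin{equation}\label{eq:Phi}
\Phi(a,b):=\tau a^2+\frac1{2\pi}\int_\T\log\bigl(e^b|A_+(z)|^2+|A_-(-z)|^2\bigr)|dz|,
\end{equation}
and $\Phi_L(a,b):=\tau a^2+L^{-1}\log\det\mathcal G_L$.

\begin{proposition}\label{prop:Phi}
The functions $\Phi_L$ are convex, converge to $\Phi$, and satisfy
\begin{equation}\label{eq:grad}
\nabla\Phi_L(a,b)=L^{-1}\,\E\bigl(2\tau(\Sigma-\tbinom L2),\,N_+\bigr),
\end{equation}
where $\E$ refers to $P^{a,b}_L$. The function $\Phi$ is smooth and strictly convex, and $\nabla\Phi$ is a bijection from $\R^2$ onto $\R\times(0,1)$.
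\end{proposition}

\begin{proof}
By the Cauchy--Binet formula,
\[
e^{L\Phi_L(a,b)}=\const\cdot\sum_{X\in\G_L}e^{2\tau a(\Sigma(X)-\binom L2)+bN_+(X)}\,V(X^{-1})^2\prod_{x\in X}\varpi(x)q^{s(x)^2}.
\]
This gives \eqref{eq:grad}, and shows that the Hessian of $\Phi_L$ is $L^{-1}$ times the covariance matrix of $(2\tau\Sigma,N_+)$. By Proposition \ref{prop:llt}, the Hessian is bounded below on compact sets, uniformly in large $L$. By Lemma \ref{lem:riesz}, $\log\det\mathcal G_L$ differs by $O(1)$ from the logarithm of the Toeplitz determinant with symbol $\Delta$. So $\Phi_L\to\Phi$ by Szeg\H o's theorem, and $\Phi$ is strictly convex.

Formula \eqref{eq:Phi} shows that $\Phi$ is smooth and that $0<\partial_b\Phi<1$. On $\T$, the functions $|A_\pm|$ are bounded and $1$-periodic in $a$. When $|\sigma_\pm-a|\le1/2$, the product in \eqref{eq:A} shows that the mean of $\log|A_\pm|$ equals $\log\bigl(q^{(\sigma_\pm-a)^2/2}(q;q)_\infty\bigr)$. Hence
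\[
\Phi(a,b)=\tau a^2+\max(b,0)+O(1).
\]
So $\Phi(a,b)-2\tau\xi a-\rho b$ has a unique minimum for every $\xi\in\R$ and $\rho\in(0,1)$.
\end{proof}

\section{Limit from theta chains to the $q$--$zw$ measures}\label{sec:main}

We return to Cases U and C. The following is Theorem \ref{thm:B}, with the parameters specified.

\begin{theorem}\label{thm:main}
Let $L\to\infty$ in the regime \eqref{eq:regime}. Consider either of the following measures:
\begin{itemize}
\item[(I)] $\PP_{L,G}$ conditioned on a value $N_+=\rho L+o(L)$ compatible with $G$, where $0<\rho<1$. In this case define $(a,b)$ by $\nabla\Phi(a,b)=(2\tau\xi,\rho)$.
\item[(II)] $\PP_{L,G}$ itself. In this case put $b=0$ and define $a$ by $\partial_a\Phi(a,0)=2\tau\xi$.
\end{itemize}
Let $(\ga,\de)$ be given by \eqref{eq:param}. Then statements (1)--(3) of Theorem \ref{thm:B} hold. In (I), the map $(\xi,\rho)\mapsto\{\ga,\de\}$ is a bijection onto the unordered admissible pairs.
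\end{theorem}

\begin{proof}
The last claim follows from Lemma \ref{lem:param} and Proposition \ref{prop:Phi}. Write $X:=X_L(\pi_L)$. By \eqref{eq:rank}, the group $G$ fixes $\Sigma(X)=\binom L2+\xi_LL$, and \eqref{eq:regime} says that $\xi_L\to\xi$.

\smallskip
\emph{\textbf{Step 1.} Statements (2) and (3) for (I).} Here $N_+=\rho_LL$ with $\rho_L\to\rho$, and $W(X)$ has a fixed value $u_L$. By Proposition \ref{prop:dim}, the law of $X$ is $P_L^{a',b'}$ conditioned on $W=u_L$, for any choice of $(a',b')$.

The convex functions $\Phi_L(a',b')-2\tau\xi_La'-\rho_Lb'$ converge to a function whose unique minimum is at $(a,b)$. So for large $L$ they have minima $(a_L,b_L)$, and $(a_L,b_L)\to(a,b)$. By \eqref{eq:grad}, we have $\E W=u_L$ for these parameters. Apply Proposition \ref{prop:llt} to $B_L$ and to $\varnothing$, and divide. For any sets $B_L\subset\I$ of bounded cardinality, we get
\[
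\operatorname{Prob}(B_L\subset X)=\det[K_L(x,y)]_{x,y\in B_L}+o(1).
\]
Take $B_L=B$ or $B_L=q^kB$, with $B$ fixed. By Propositions \ref{prop:limits} and \ref{prop:zw}, the correlation functions converge to those of $M^{\al,\be,\ga,\de}$ and $M^{\ga,\de}$, respectively.

\smallskip
\emph{\textbf{Step 2.} Statements (2) and (3) for (II).} Let $a_L$ minimize $\Phi_L(a',0)-2\tau\xi_La'$, and let $P$ and $\E$ refer to $P_L^{a_L,0}$. Then $a_L\to a$ and $\E\Sigma=\binom L2+\xi_LL$. By convexity, $\E N_+/L\to\rho:=\partial_b\Phi(a,0)$.

The law of $X$ is $P$ conditioned on the event that $X$ is attached to $G$. This event prescribes $\Sigma$ and at most the parity of $N_+$. So it contains an event $\{W=u_L\}$ with $u_L-\E W=O(1)$, and its probability is at least $c/L$ by Proposition \ref{prop:llt}. Under the determinantal measure $P$, the number $N_+$ is distributed as a sum of $L$ independent Bernoulli variables. Hoeffding's inequality gives
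\[
P\bigl(|N_+-\E N_+|>L^{2/3}\bigr)\le2e^{-2L^{1/3}}.
\]
Hence, under $\PP_{L,G}$, we have $N_+=\rho L+o(L)$ with probability tending to $1$. Step 1 applies to every sequence of such values, with the same limit point $(a,0)$. Averaging over $N_+$ proves the claim.

\smallskip
\emph{\textbf{Step 3.} Statement (1).} The power sums $\sum_{x\in X}x^k$ are continuous functions on the compact space of all subsets of $\I$. Hence so are the Schur functions $S_\nu(X)$. By Proposition \ref{prop:dim}, formula \eqref{eq:moments} and statement (2), the expectation of $S_\nu(X_N(\pi_N))$ converges to
\[
\frac{S_\nu(1,q,\dots,q^{N-1})}{S_\nu(1,q,q^2,\dots)}\int S_\nu\,dM^{\al,\be,\ga,\de}.
\]
Now replace the law of $X$ by $M_L$. By Propositions \ref{prop:coh} and \ref{prop:zw}, the same computation shows that this limit is the expectation of $S_\nu$ under $M_N$.

The Schur polynomials span the symmetric polynomials in $N$ variables. So the law of $X_N(\pi_N)$ converges weakly to $M_N$ on the compact space $(\I\cup\{0\})^N$ modulo permutations. The limit is supported on $\G_N$, whose points are isolated. Therefore the convergence holds in total variation.
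\end{proof}

\begin{remark}
We have $\rho=\partial_b\Phi=K^{\ga,\de}(\zp,\zp)$, the density of $M^{\ga,\de}$ on the positive half of the lattice. Replacing $\xi$ by $\xi+1$ replaces $(a,b)$ by $(a+1,b)$, which does not change $H$ or $M^{\ga,\de}$. In Case C without conditioning, $b=0$ gives $\ga=-\de=iq^{-a}$ and $\rho=1/2$.
\end{remark}

\begin{remark}\label{rem:stair}
Fix $0<y<1$. By Proposition \ref{prop:limits} and \eqref{eq:trace}, the number of points with $m(x)\le yL$ has mean $yL+o(L)$ under $P_L^{a_L,b_L}$. Hoeffding's inequality, used as in Step 2, shows that this number is $yL+o(L)$ in probability under the measures of Theorem \ref{thm:main}. In Case U this means that $\la_i=L-i+o(L)$ for $i\ge\varepsilon L$, for any $\varepsilon>0$. So the limit shape of $\la$ is a triangle.
\end{remark}

\begin{thebibliography}{BMSZ}

\bibitem[AMR]{AMR} A.-M. Aubert, J. Michel, R. Rouquier, \emph{Correspondance de Howe pour les groupes r\'eductifs sur les corps finis}, Duke Math. J. 83 (1996), 353--397.

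\bibitem[BMSZ]{BMSZ} D. Barbasch, J.-J. Ma, B. Sun, C.-B. Zhu, \emph{Special unipotent representations of real classical groups: construction and unitarity}, arXiv:1712.05552.

\bibitem[BOO]{BOO} A. Borodin, A. Okounkov, G. Olshanski, \emph{Asymptotics of Plancherel measures for symmetric groups}, J. Amer. Math. Soc. 13 (2000), 481--515.

\bibitem[BO]{BO} A. Borodin, G. Olshanski, \emph{Asymptotics of Plancherel-type random partitions}, J. Algebra 313 (2007), 40--60.

\bibitem[Ca]{Ca} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[CGO]{CGO} C. Cuenca, V. Gorin, G. Olshanski, \emph{The elliptic tail kernel}, arXiv preprint, July 2019.

\bibitem[DM]{DM} K. De Commer, S. T. Moore, \emph{Representation theory of the reflection equation algebra I: A quantization of Sylvester's law of inertia}, arXiv:2404.03640.

\bibitem[Ge]{Ge} P. G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra 46 (1977), 54--101.

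\bibitem[GO]{GO} V. Gorin, G. Olshanski, \emph{A quantization of the harmonic analysis on the infinite-dimensional unitary group}, J. Funct. Anal. 270 (2016), 375--418.

\bibitem[KP]{KP} A. Knizel, L. Petrov, \emph{Random lozenge waterfall: dimensional collapse of Gibbs measures}, arXiv preprint, 2025.

\bibitem[LW]{LW} D. Liu, Z. Wang, \emph{Descents of unipotent representations of finite unitary groups}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[Lu]{Lu} G. Lusztig, \emph{Irreducible representations of finite classical groups}, Invent. Math. 43 (1977), 125--175.

\bibitem[MQZ]{MQZ} J.-J. Ma, C. Qiu, J. Zou, \emph{Generic Hecke algebra and theta correspondence over finite fields}, arXiv preprint, 2022.

\bibitem[Ni]{Ni} P. Nikitin, \emph{The fixed-$q$ edge limit of the $q$-Krawtchouk ensemble}, arXiv:2609.24149.

\bibitem[Ol]{Ol} G. Olshanski, \emph{An analogue of the big $q$-Jacobi polynomials in the algebra of symmetric functions}, Funct. Anal. Appl. 51 (2017).

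\bibitem[Pan]{Pan} S.-Y. Pan, \emph{Howe correspondence of unipotent characters for a finite symplectic/even-orthogonal dual pair}, Amer. J. Math. 146 (2024).

\end{thebibliography}

\end{document}
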